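# Six limit laws for random maps from one sequence of uniform points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodini, Courtiel, Dovgal and Hwang found the limit laws of six statistics of a uniform rooted map with $n$ edges and unrestricted genus. We give a short, self-contained proof of all six. Drop $2n$ uniform points in $(0,1)$, cut the interval at the successive minima, and join the points in consecutive pairs. Up to an error of at most $2/n$ in total variation, the result is a uniform rooted map. The laws of the root degree, the root edges and the loops then follow from the law of large numbers. The geometric law of the root isthmic parts follows because deleting the root vertex leaves a smaller copy of the same model, together with isolated vertices.

## 1. Introduction

### The theorem

A *map* is a connected multigraph, loops allowed, with a cyclic order of the half-edges at each vertex. It is *rooted* by marking a corner or, equivalently, the half-edge that follows that corner. Maps are considered up to isomorphism. For a uniform rooted map with $n$ edges, let

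- $X_n$ be the number of vertices;
- $F_n$ be the number of leaves (vertices of degree 1);
- $D_n$ be the degree of the root vertex;
- $E_n$ be the number of edges incident to the root vertex;
- $Y_n$ be the number of loops;
- $C_n$ be the number of root isthmic parts.

The last statistic is defined in [1] through root-edge deletion. One deletes the edges at the root vertex one after another. Whenever the deleted edge is an isthmus, one counts and discards the part that it cuts off. These parts are exactly the components of the graph without its root vertex, since each such component is cut off when its last edge to the root vertex is deleted. Thus
$$C_n=\text{the number of components left when the root vertex is deleted.}\tag{1}$$

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and put
$$L=\sum_{k\ge1}\bigl(U_1\cdots U_{k-1}(1-U_k)\bigr)^2.\tag{2}$$
We write $\Rightarrow$ for convergence in distribution.

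**Theorem.** *As $n\to\infty$, the following hold.*

**(a)** *$\mathbb EX_n\sim\log n$, $\operatorname{Var}X_n\sim\log n$, and $(X_n-\mathbb EX_n)/\sqrt{\operatorname{Var}X_n}\Rightarrow\mathcal N(0,1)$.*

**(b)** *$F_n\Rightarrow\mathrm{Poisson}(1)$ and $\mathbb EF_n\to1$.*

**(c)** *$D_n/n\Rightarrow\mathrm{Uniform}[0,2]$ and $\mathbb ED_n\sim n$.*

**(d)** *$E_n/n\Rightarrow\mathrm{Beta}(1,\frac12)$, the law with density $\frac12(1-t)^{-1/2}$ on $[0,1)$, and $\mathbb EE_n\sim2n/3$.*

**(e)** *$Y_n/n\Rightarrow L$ and $\mathbb EY_n\sim n/2$.*

**(f)** *$\mathbb P(C_n=k)\to2^{-k}$ for every $k\ge1$, and $\mathbb EC_n\to2$.*

**(g)** *$L$ has a continuous, computable density on $[0,1]$. Its moments are $\mathbb EL^\ell=\eta_{0,\ell}$, where $\eta_{0,0}=1$, terms with a negative index are zero, and*
$$(k+2\ell+\mathbf 1_{k>0})\,\eta_{k,\ell}=2k\,\eta_{k-1,\ell}+\ell\,\eta_{k+1,\ell-1}\qquad(k+\ell>0).\tag{3}$$

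This comprises the six limit theorems of [1], the means in its Table 1, and its description of the loop law. The array in [1] is twice ours.

### Previous proofs

Bodini, Courtiel, Dovgal and Hwang [1] derive a nonlinear differential equation for a divergent generating function of each statistic. Their proofs, given as sketches, linearise four of these equations, use the method of moments for loops, and use a bijection with chord diagrams for leaves.

The simplest earlier approach that I know is that of Budzinski, Curien and Petri [2]. They encode a map by two permutations and show that a random pair is connected with high probability (see also Carrance [3]). They then view the graph as a configuration model whose degrees are the cycle lengths of a uniform permutation. Limit theorems for these lengths, together with concentration for the random pairing, give the limit laws in (a)–(e). The identification of the loop limit as (2) is theirs. Their results do not include (f) or the density in (g). For (f) I know only the proof in [1].

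### What is new

The contribution is the proof. We keep the permutation encoding used in [2], and the limit laws in (a) and (b) hold for the same reason as there. The other steps are replaced as follows.

| Step | Simplest earlier argument | Argument here |
|---|---|---|
| Connectivity | A recurrence for connected maps, expanded as an alternating sum over compositions [2] | One first-moment bound |
| Root degree, root edges, loops | The Poisson–Dirichlet limit theorem and concentration in the configuration model [2] | The law of large numbers for independent points in a square |
| Root isthmic parts | A Riccati substitution, a fractional power of a divergent series, and coefficient asymptotics [1] | Delete the root vertex and reuse the connectivity bound |

The main point is that the edges can be represented exactly, for every $n$, by independent uniform points of the unit square. The limits in (c)–(e) are then areas. We use no enumeration of maps and quote no limit theorem about permutations or graphs. The only outside tools are textbook ones, chiefly the strong law of large numbers and the central limit theorem for bounded independent summands. For (g) we also obtain an explicit uniform error bound.

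Several ingredients are classical.

- The insertion procedure in Section 2 is the Chinese restaurant process of Dubins and Pitman [9, §3.1].
- The correspondence between records and cycles goes back to Rényi and Foata. Its version with uniform variables was used by Ignatov; see [8].
- Counting invariant sets to prove transitivity is in the spirit of Dixon [5].
- Multigraphs with conditionally independent edges are the edge-exchangeable graphs of Crane and Dempsey; see [7]. It is remarked in [2] that random maps converge to such a graph.
- The law of $L$ and its fixed-point equation were studied by Derrida and Flyvbjerg [4]. The kernel in Section 4 also appears in Fontanari [6], where it is iterated numerically.

## 2. The model

A permutation $\sigma$ of $[2n]=\{1,\dots,2n\}$ defines a possibly disconnected rooted map. Its half-edges are $1,\dots,2n$, its edges are the pairs $\{2i-1,2i\}$, its vertices with their cyclic orders are the cycles of $\sigma$, and its root is $1$. Let $G_n$ be this object for a uniform $\sigma$, and let $\Gamma_n$ be the event that $G_n$ is connected.

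An automorphism that fixes a half-edge also fixes its partner and its successor. Hence a connected rooted map has no nontrivial automorphism. It therefore arises from exactly $2^{n-1}(n-1)!$ permutations, one for each way to order and orient its non-root edges. Consequently, *$G_n$ conditioned on $\Gamma_n$ is a uniform rooted map.*

Every permutation of $[j]$ arises in exactly one way from a permutation of $[j-1]$ by one of $j$ *moves*: make $j$ a new cycle, or insert $j$ immediately after one of $1,\dots,j-1$. So a permutation is uniform exactly when its successive moves are independent and uniform. Let $B_1,B_2,\dots$ be independent Bernoulli variables with $\mathbb P(B_j=1)=1/j$.

**Lemma 1.** *Take a uniform permutation of an $s$-element set, and erase from its cycles all elements outside a fixed $m$-element subset. The result is a uniform permutation of that subset. The number of cycles erased completely is distributed as $B_{m+1}+\dots+B_s$.*

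*Proof.* Number the elements so that the subset is $[m]$. Erasing undoes moves $m+1,\dots,s$. The cycles that disappear are those created by these moves. ∎

**Lemma 2.** *For $n\ge1$, the number $\kappa_n$ of components of $G_n$ satisfies $\mathbb E(\kappa_n-1)\le2/n$. In particular, $\mathbb P(\Gamma_n)\ge1-2/n$.*

*Proof.* A given set of $k$ edges is a union of components if and only if its $2k$ half-edges form a $\sigma$-invariant set. This has probability $\binom{2n}{2k}^{-1}\le\binom nk^{-2}$. Counting the nonempty proper unions of components gives
$$2\,\mathbb E(\kappa_n-1)\le\mathbb E(2^{\kappa_n}-2)\le\sum_{k=1}^{n-1}\binom nk^{-1}\le\frac4n.$$
For the last step, the extreme terms equal $1/n$, and each of the others is at most $\binom n2^{-1}$. ∎

**Transfer principle.** Let $Z_n$ be a statistic of $G_n$ with $Z_n\Rightarrow Z$. Since $\mathbb P(\Gamma_n)\to1$, the same convergence holds given $\Gamma_n$. If moreover $Z_n\ge0$ and $\mathbb EZ_n\to\mathbb EZ<\infty$, then
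$$\mathbb E[Z_n\mid\Gamma_n]\to\mathbb EZ.$$
Indeed, $\mathbb E[Z_n\mid\Gamma_n]\le\mathbb EZ_n/\mathbb P(\Gamma_n)$ gives the upper bound, and Fatou's lemma gives the lower bound.

We now construct all the $G_n$ together. Let $x_1,x_2,\dots$ be independent and uniform on $(0,1)$. Let $r_1=x_1>r_2>r_3>\cdots$ be the successive record minima of this sequence, and put $r_0=1$. Cut $(0,1)$ at the records, into the intervals
$$I_k=[r_k,r_{k-1}),\qquad k\ge1.$$
Almost surely $r_k\to0$. Given the earlier records, $r_k$ is uniform on $(0,r_{k-1})$. So the ratios $U_k=r_k/r_{k-1}$ are independent and uniform, and (2) reads $L=\sum_k|I_k|^2$. Write $U=U_1=x_1$.

**Lemma 3.** *For each $I_k$ containing some of $x_1,\dots,x_{2n}$, form a cycle by reading the indices of those points from left to right. The resulting permutation of $[2n]$ is uniform.*

*Proof.* Add the points one at a time. The rank of $x_j$ among $x_1,\dots,x_j$ is uniform on $[j]$, and these ranks are independent, because all orderings of the points are equally likely.

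If $x_j$ has rank 1, it is the left endpoint of an interval containing no earlier point. So $j$ starts a new cycle.

Otherwise, let $x_i$ be the nearest earlier point to its left. No cut lies in $(x_i,x_j]$, since the cuts made so far are among $x_1,\dots,x_{j-1}$ and all later cuts are smaller than $x_i$. So $j$ is inserted immediately after $i$.

The $j$ possible ranks thus correspond to the $j$ moves. ∎

In this picture the vertices of $G_n$ are the occupied intervals, the root vertex is $I_1=[U,1)$, and edge $i$ joins the intervals containing $x_{2i-1}$ and $x_{2i}$.

## 3. The six limit laws

In this section the statistics refer to $G_n$, with $C_n$ defined by (1). The transfer principle carries each limit law and each mean over to uniform rooted maps.

### Vertices: part (a)

By Lemma 1 with $m=0$, the variable $X_n$ is distributed as $B_1+\dots+B_{2n}$. Its mean and variance are both $\log n+O(1)$. Put $Z_n=(X_n-\log n)/\sqrt{\log n}$. Then $\mathbb EZ_n^2\to1$, and the central limit theorem gives $Z_n\Rightarrow\mathcal N(0,1)$.

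By the transfer principle, applied to $Z_n$ and $Z_n^2$, both statements hold for uniform maps. Bounded second moments then give $\mathbb EZ_n\to0$ for uniform maps too. Hence their number of vertices has mean $\log n+o(\sqrt{\log n})$ and variance $(1+o(1))\log n$, and (a) follows. ∎

### Leaves: part (b)

The leaves are the fixed points of $\sigma$. So $\mathbb EF_n=1$, and inclusion–exclusion gives
$$\mathbb P(F_n=k)=\frac1{k!}\sum_{j=0}^{2n-k}\frac{(-1)^j}{j!}\longrightarrow\frac{e^{-1}}{k!}.\qquad∎$$

### Root degree, root edges and loops: parts (c), (d), (e)

The edges $(x_{2i-1},x_{2i})$ are independent uniform points of the unit square. Let $\mu_n(Q)$ be the fraction of the first $n$ of them that lie in $Q$. Almost surely,
$$\mu_n(I\times J)\to|I|\,|J|\quad\text{simultaneously for all intervals }I,J\subseteq(0,1).$$
For rational endpoints this is the strong law of large numbers, and the general case follows by squeezing. Because the statement is simultaneous, it applies to intervals that depend on the sequence itself. Therefore, almost surely,
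$$\frac{D_n}n=\mu_n\bigl(I_1\times(0,1)\bigr)+\mu_n\bigl((0,1)\times I_1\bigr)\to2(1-U),\tag{4}$$
$$\frac{E_n}n=1-\mu_n\bigl((0,U)^2\bigr)\to1-U^2.\tag{5}$$
The first limit is uniform on $[0,2]$. The second has distribution function $1-\sqrt{1-t}$, so it is $\mathrm{Beta}(1,\frac12)$.

An edge is a loop exactly when it lies in one of the squares $I_k\times I_k$. So for every $K$,
$$0\le\frac{Y_n}n-\sum_{k\le K}\mu_n(I_k\times I_k)\le\mu_n\bigl((0,r_K)^2\bigr).$$
Letting $n\to\infty$ and then $K\to\infty$ gives $Y_n/n\to\sum_k|I_k|^2=L$ almost surely.

The three ratios are bounded, so their means converge. The limits are $1$, $2/3$ and $\mathbb EL=\sum_{k\ge1}3^{-k}=1/2$. ∎

### Root isthmic parts: part (f)

Let $V$ be the set of half-edges at the root vertex. Given $V$, the permutation $\sigma$ is uniform on the other $s=2n-D_n$ half-edges. Deleting the root vertex and its edges erases all of these except the $2a$ half-edges of the $a=n-E_n$ surviving edges.

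By Lemma 1, what remains is a copy of $G_a$ together with some number $J_n$ of isolated vertices. Hence
$$C_n=N_n+J_n,$$
where, given $V$,
$$N_n\overset d=\kappa_a,\qquad J_n\overset d=B_{2a+1}+\dots+B_s.$$
Here $\kappa_0=0$. By (4) and (5), almost surely $a\to\infty$ and $s/(2a)\to1/U$.

Lemma 2 and bounded convergence give
$$\mathbb E|N_n-1|\le\mathbb E\frac2{\max(a,1)}\to0.\tag{6}$$

Next, almost surely,
$$\lambda_n:=\mathbb E[J_n\mid V]=\sum_{2a<j\le s}\frac1j\to\log\frac1U.$$
For $0\le v\le1$, the product below is $\exp\bigl(-(1-v)\lambda_n+O(1/a)\bigr)$ once $a\ge1$. So bounded convergence gives
$$\mathbb Ev^{J_n}=\mathbb E\prod_{2a<j\le s}\Bigl(1-\frac{1-v}j\Bigr)\longrightarrow\mathbb EU^{1-v}=\frac1{2-v}=\sum_{k\ge0}\frac{v^k}{2^{k+1}}.$$
Thus $\mathbb P(J_n=k)\to2^{-k-1}$ for $k\ge0$. With (6), this proves $\mathbb P(C_n=k)\to2^{-k}$ for $k\ge1$.

For the mean, we check that $(\lambda_n)$ is uniformly integrable. Given $U$, the variable $a$ is $\mathrm{Binomial}(n-1,U^2)$, so
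$$\mathbb E\Bigl[\frac n{a+1}\Bigm|U\Bigr]=\frac{1-(1-U^2)^n}{U^2}\le U^{-2}.$$
Also $\lambda_n\le\sum_{2a<j\le2n}1/j\le\frac32+\log\frac n{a+1}$. Jensen's inequality now gives
$$\mathbb Ee^{\lambda_n/4}\le e^{3/8}\,\mathbb EU^{-1/2}=2e^{3/8},$$
which implies uniform integrability. Hence $\mathbb EJ_n=\mathbb E\lambda_n\to\mathbb E\log(1/U)=1$, and (6) gives $\mathbb EC_n\to2$. ∎

## 4. The law of $L$: part (g)

All six limit laws are now proved, and it remains to describe $L$. Splitting off the first term of (2) gives
$$L=(1-U)^2+U^2L',\tag{7}$$
where $L'$ has the law of $L$ and is independent of $U$.

### Moments

Put $W=1-U$ and $\eta_{k,\ell}=\mathbb E[(2W)^kL^\ell]$. With $L'$ held fixed, (7) gives $(1-W)\,\partial_WL=2W-2L$. Therefore
$$\partial_W\bigl[(1-W)(2W)^kL^\ell\bigr]=2k(2W)^{k-1}L^\ell+\ell(2W)^{k+1}L^{\ell-1}-(k+2\ell+1)(2W)^kL^\ell.$$
Integrate over $W\in[0,1]$ and average over $L'$. The left side becomes $-\mathbf 1_{k=0}\,\eta_{0,\ell}$, and we obtain (3). ∎

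### Density

For $y,t\in[0,1]$, put $q=q(y,t)=y-t(1-y)$ and
$$p(y,t)=\begin{cases}\dfrac{1+\mathbf 1_{y<t}}{2\sqrt q}&\text{if }q>0,\\[2mm]0&\text{otherwise,}\end{cases}\qquad\qquad Th(y)=\int_0^1p(y,t)h(t)\,dt.$$

On $[0,1]$, the function $g(u)=(1-u)^2+tu^2$ decreases from $1$ to $t/(1+t)$ and then increases to $t$. It satisfies $g'(u)^2=4q(g(u),t)$. So $p(\cdot,t)$ is the density of $g(U)$. By (7), $L$ has the density $f(y)=\mathbb E\,p(y,L')$, and $f=Tf$. The following proposition completes the proof of (g).

**Proposition.** *Let $f_0=1$ and $f_{j+1}=Tf_j$. The density $f$ has a continuous, computable version on $[0,1]$, and for this version*
$$\|f-f_j\|_\infty\le320\,(3/4)^j.$$

*Proof.* We use the inequalities $2y-1\le q\le1$ to obtain two bounds on $T$.

The first is Doeblin's argument. We have $p(y,t)\ge\frac12\mathbf 1_{y>1/2}$. If $\int h=0$, subtracting this lower bound from $p$ leaves $Th$ unchanged. The remaining kernel is nonnegative and has integral $3/4$ in $y$. Hence
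$$\|Th\|_1\le\tfrac34\|h\|_1\qquad\text{whenever }\textstyle\int h=0.\tag{8}$$

For the second, let $0<\delta<1$, and define $T_\delta$ like $T$ but integrating only where $q\ge\delta$. If $q<\delta$, then $|\partial_tq|=1-y>(1-\delta)/2$. Substituting $q$ for $t$ gives
$$\|Th-T_\delta h\|_\infty\le\frac{2\|h\|_\infty}{1-\delta}\int_0^\delta\frac{dq}{\sqrt q}=\frac{4\sqrt\delta}{1-\delta}\,\|h\|_\infty.\tag{9}$$
Take $\delta=1/100$. Since $p\le10$ where $q\ge\delta$, we get
$$\|Th\|_\infty\le\tfrac12\|h\|_\infty+10\|h\|_1.\tag{10}$$

Each $f_j$ is a probability density. By (8), $f_j\to f$ in $L^1$, and the differences $h_j=f_{j+1}-f_j$ satisfy $\|h_j\|_1\le2(3/4)^j$. By (10) we have $\|h_0\|_\infty\le12$ and
$$\|h_{j+1}\|_\infty\le\tfrac12\|h_j\|_\infty+20\,(3/4)^j.$$
Induction gives $\|h_j\|_\infty\le80(3/4)^j$. Summing shows that $f_j$ converges uniformly to a version of $f$, with the stated error.

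Finally, let $b=b(y)$ be $(y-\delta)/(1-y)$ clipped to $[0,1]$, with $b(1)=1$. Then
$$T_\delta h(y)=\Bigl(\int_0^b+\int_{\min(y,b)}^b\Bigr)\frac{h(t)\,dt}{2\sqrt{\max(q,\delta)}}.$$
The limits of integration are explicit continuous functions of $y$, and the integrand has no singularity. So if $h$ is continuous and computable, then so is $T_\delta h$, and by (9) so is $Th$. Every $f_j$ is therefore continuous and computable. By the explicit uniform error bound, so is $f$. ∎
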